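\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\nn}{\mathbf n}
\newcommand{\ta}{\mathbf t}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Stability beyond semistability]{Nonlinear stability of planar steady Euler flows beyond semistability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study steady planar Euler flows whose vorticity is a nondecreasing, possibly discontinuous, function of the stream function. We find the sharp second-order condition for such a flow to be a strict local maximizer of the energy among rearrangements, and hence nonlinearly stable. Every semistable solution satisfies it. In a convex domain, we show that it holds automatically for every flow with vorticity $\lambda(\psi-c)_+^p$, where $p\ge0$ and $c>0$, that has a single stagnation point. As an application, the energy-maximizing vortex patch of any given area in a smooth convex domain is unique and convex.
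\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{2D Euler equation}
Let $D\subset\R^2$ be a smooth, bounded, simply connected domain, and let $\G$ be the inverse of $-\Delta$ with zero Dirichlet data. The vorticity of an ideal fluid confined to $D$ satisfies
\[
\partial_t\omega+\nabla^\perp\G\omega\cdot\nabla\omega=0 .
\]
By Yudovich's theorem \cite{Y,B}, bounded initial data $\omega_0$ generate a unique global weak solution. It stays in the class $\mathcal R_{\omega_0}$ of rearrangements of $\omega_0$ and conserves the kinetic energy
\[
E(\omega)=\frac12\int_D\omega\,\G\omega\,dx .
\]

\subsection{Steady solutions and Burton's stability criterion}
We consider steady solutions $\bar\omega\in L^\infty(D)$, $\bar\omega\not\equiv0$, of the form
\begin{equation}\label{steady}
\bar\omega=g(\bar\psi)\ \text{ a.e.},\qquad \bar\psi=\G\bar\omega .
\end{equation}
The critical points of $\bar\psi$ are the stagnation points of the flow. We call $\bar\omega$ \emph{nonlinearly stable} if the following holds for every $1<r<\infty$: given $\ep>0$, there is $\delta>0$ such that every Yudovich solution with $\|\omega_0-\bar\omega\|_{L^r}<\delta$ satisfies $\|\omega(t)-\bar\omega\|_{L^r}<\ep$ for all $t>0$.

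\begin{theorem}[Burton \cite{B}]\label{burton}
A steady solution $\bar\omega\in L^\infty(D)$ is nonlinearly stable if $E(\omega)<E(\bar\omega)$ for all $\omega\in\mathcal R_{\bar\omega}\setminus\{\bar\omega\}$ in an $L^1$ neighborhood of $\bar\omega$.
\end{theorem}

\subsection{Semistable solutions and the second variation}
Extending theorems of Arnol'd \cite{A} and of Wolansky and Ghil \cite{WG0,WG}, Wang \cite{W} proved that \eqref{steady} is nonlinearly stable if $g$ is nondecreasing and of class $C^{1,\alpha}$, and $\bar\psi$ is \emph{semistable}, that is, $-\Delta-g'(\bar\psi)\ge0$. We weaken both hypotheses.

Put $m=\min\bar\psi$ and $M=\max\bar\psi$. Our standing assumption is:
\begin{itemize}
\item[(H)] $g$ is nondecreasing on $[m,M]$, and is $C^1$ near $0$ and near every critical value of $\bar\psi$.
\end{itemize}
Elsewhere $g$ may have jumps, so vortex patches are allowed. For a regular value $t$, let $\mu_t$ be the measure $ds/|\nabla\bar\psi|$ on $\{\bar\psi=t\}$, and set
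\[
\mu=\int_m^M\mu_t\,dg(t).
\]
By Lemma \ref{measure}, $\mu$ is well defined, and it equals $g'(\bar\psi)\,dx$ when $g\in C^1$. For $\phi\in H^1(D)$ define
\[
\cL(\phi)=\int_D|\nabla\phi|^2dx-\int\phi^2d\mu,\qquad
\cV(\phi)=\inf_{k\in C^1(\R)}\int\big(\phi-k(\bar\psi)\big)^2d\mu ,
\]
and let
\[
\Lambda=\sup\Big\{\cV(\phi):\ \phi\in H_0^1(D),\ \int_D|\nabla\phi|^2dx\le1\Big\}.
\]
Semistability means that $\cL\ge0$ on $H^1_0(D)$. The quantity $\cV(\phi)$ measures only the oscillation of $\phi$ on the level sets of $\bar\psi$.

\subsection{Main results}
The first result holds in any domain $D$ as above.

\begin{theorem}\label{thmA}
Assume {\rm(H)} and let $\gamma\ge0$. If $(1+\gamma)\Lambda<1$, there is $\delta>0$ such that
\begin{equation}\label{growth}
E(\bar\omega)-E(\omega)\ge\gamma E(\omega-\bar\omega)\qquad\text{for all }\omega\in\mathcal R_{\bar\omega}\text{ with }\|\omega-\bar\omega\|_{L^1}<\delta .
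\end{equation}
If $(1+\gamma)\Lambda>1$, then \eqref{growth} fails for every $\delta>0$. In particular, $\bar\omega$ is nonlinearly stable if $\Lambda<1$, and it is not a local maximizer of $E$ on $\mathcal R_{\bar\omega}$ if $\Lambda>1$.
\end{theorem}

\begin{corollary}\label{cor}
If {\rm(H)} holds and $\bar\psi$ is semistable, then $\Lambda<1$, so $\bar\omega$ is nonlinearly stable.
\end{corollary}

This contains the main theorem of \cite{W}. Our second result removes the spectral hypothesis altogether for the homogeneous profiles in a convex domain. The case $p=0$ is a vortex patch, with $(t)_+^0=\one_{\{t>0\}}$. The case $p\geq1$ is the plasma problem of \cite{BB}.

\begin{theorem}\label{thmB}
Let $D$ be convex, and let
\[
\bar\omega=\lambda(\bar\psi-c)_+^p\not\equiv0,\qquad \lambda>0,\quad c>0,\quad p\ge0 .
\]
If the flow has exactly one stagnation point, then the vortex core $\{\bar\psi>c\}$ is convex and $\Lambda<1$. Hence $\bar\omega$ is nonlinearly stable.
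\end{theorem}

These flows are never semistable when $p\ge1$, since then $\cL(\bar\psi)<0$. Neither is the centered patch of radius less than $e^{-1/2}$ in the unit disk. For patches, Theorem \ref{thmB} leads to a global statement.

\begin{theorem}\label{thmC}
Let $D$ be convex and $0<a<|D|$. Among the functions $\one_A$ with $A\subset D$ and $|A|=a$, the energy has exactly one maximizer. It is a convex patch with $\Lambda<1$. It is also the only solution of the form $\one_{\{\bar\psi>c\}}$ that has area $a$ and a single stagnation point.
\end{theorem}

We now compare these results with earlier work. For smooth $g$ with $g'>0$, the form $\int|\nabla\phi|^2-\cV(\phi)$ and the corresponding stability criterion are due to Z.~Lin \cite{ZL}, who refined \cite{WG}. An analogous projection is used for the Vlasov--Poisson system in \cite{LMR}, and second variations at particular patches are used in \cite{WP,Ta}. Theorem \ref{thmA} allows flat parts and jumps of $g$ together, and gives the sharp constant and the converse.

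Wang and Zuo \cite{WZ} extended \cite{W} to multiply connected domains, which we do not consider. Wang, Wang and Zuo \cite{WWZ} showed that the constant in Arnol'd's second theorem can be taken to be $\Lambda_1$, the first eigenvalue of $-\Delta$ on mean-zero functions that are constant on $\partial D$. Clearly $\Lambda\le\max g'/\Lambda_1$. Their unstable flow in a disk therefore has $\Lambda=1$, so the condition $\Lambda<1$ cannot be relaxed to $\Lambda\le1$.

In convex domains, the Lane--Emden case $c=0$, $p>1$ is covered by the stability theorem of \cite{W2} together with the recent uniqueness theorems of \cite{CLPZZ,BCDT}. Energy-maximizing patches were introduced by Turkington \cite{T}. Cao, Wang and Wang \cite{CWW} proved that in a smooth convex domain there are finitely many of them for each area, that each is stable, and that there is only one when $a$ is close to $0$ or to $|D|$. Theorem \ref{thmC} gives uniqueness for every area, together with convexity and nondegeneracy.

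Several ideas below are borrowed. The function $\sigma$ of Section \ref{coord} is the classical $P$-function \cite{Sp}, and the direction of the gradient was used in this setting in \cite{CC}. Identity \eqref{SZ} is a form of the one in \cite{SZ}. The sliding method is that of \cite{BN}. The nodal argument ending Section \ref{secB} is due to C.-S.~Lin \cite{CSL}; see also \cite{CWW}. Comparing two solutions with the same boundary flux is the key idea of \cite{CLPZZ,BCDT}, although we produce and compare such solutions differently. The surfaces in Lemma \ref{compare} are in the spirit of \cite{Tr}.

\begin{remark}
One would like to know whether, in a convex domain, every flow \eqref{steady} with $g\ge0$ nondecreasing has $\Lambda<1$. We have neither proved nor disproved this. Our proof uses the homogeneity of $g$. It also does not exclude solutions with several stagnation points, although by Theorem \ref{thmC} such patches cannot maximize the energy.
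\end{remark}

Section 2 contains preliminary lemmas, and Section 3 proves Theorem \ref{thmA}. Section \ref{coord} introduces coordinates in which $\cL$ can be estimated by Minkowski's inequality. Theorems \ref{thmB} and \ref{thmC} are proved in Sections \ref{secB} and \ref{secC}.

\section{Preliminaries}

Assume (H). Each of $m$ and $M$ is either $0$ or a critical value, so we can extend $g$ affinely beyond $[m,M]$ in a $C^1$ way. Using a cutoff, write $g=g_0+g_1$ with both terms nondecreasing, where $g_0\in C^1(\R)$ and $dg_1$ is supported in a compact set $T$ of nonzero regular values.

\begin{lemma}\label{measure}
For $dg$-almost every $t\in[m,M]$, $t$ is a nonzero regular value of $\bar\psi$. Moreover,
\[
\mu=g_0'(\bar\psi)\,dx+\int_T\mu_t\,dg_1(t),
\]
and $H^1(D)\to L^2(\mu)$ is compact. In particular, the supremum $\Lambda$ is attained.
\end{lemma}

\begin{proof}
By (H), $\bar\psi$ is $C^2$ near its interior critical points. The first assertion thus follows from Sard's theorem. The formula for $\mu$ follows from the coarea formula, provided the set $\{\nabla\bar\psi=0,\ g_0'(\bar\psi)>0\}$ is null.

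At almost every point of this set we have $\Delta\bar\psi=0$. Hence $\bar\psi=t_0$ there, where $g(t_0)=0<g'(t_0)$, and there is at most one such $t_0$. The function $w=\bar\psi-t_0\not\equiv0$ satisfies $|\Delta w|\le C|w|$, so its zero set is null by unique continuation \cite{FG}.

Finally, the trace operators $H^1(D)\to L^2(\mu_t)$, $t\in T$, are compact and uniformly bounded. Rellich's theorem and dominated convergence give the compactness.
\end{proof}

Define
\[
\beta(r,b)=(r+b)_+-(r+b)\one_{\{r>0\}}\ge0 .
\]
This function is $1$-Lipschitz in $b$, vanishes for $|r|>|b|$, and satisfies $\int_\R\beta(r,b)\,dr=b^2/2$.

\begin{lemma}\label{layer}
Let $U\subset\R^2$ be bounded and open, and let $v_n\to v$ in $C(\bar U)\cap C^1_{\rm loc}(U)$. Assume $v\ne0$ on $\partial U$ and $\nabla v\neq0$ on $\{v=0\}$. Let $f_n$ be continuous with $f_n\rightharpoonup f$ in $H^1(U)$, and let $\ep_n\to0^+$ with $\ep_n\|f_n\|_\infty\to0$. Then
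\[
\ep_n^{-2}\int_U\beta(v_n,\ep_nf_n)\,dx\longrightarrow\frac12\int_{\{v=0\}}\frac{f^2}{|\nabla v|}\,ds .
\]
\end{lemma}

\begin{proof}
The integrand vanishes unless $|v_n|\le\delta_n:=\ep_n\|f_n\|_\infty$. By a partition of unity, we may work in coordinates $(y,r)$, where $r=v_n$ and $y$ is a Cartesian coordinate. These charts converge in $C^1$, so the area elements converge uniformly, and weak $H^1$ convergence is preserved. Put
\[
a_n(y)=f_n(y,0),\qquad e_n(y)=\Big(\delta_n\int|\partial_rf_n|^2dr\Big)^{1/2}.
\]
Then $a_n\to f(\cdot,0)$ and $e_n\to0$ in $L^2(dy)$, and $|f_n-a_n|\le e_n$ for $|r|\le\delta_n$. Hence
\[
\ep_n^{-2}\int|\beta(r,\ep_nf_n)-\beta(r,\ep_na_n)|\,dr\le2(|a_n|+e_n)e_n .
\]
Since $\ep_n^{-2}\int\beta(r,\ep_na_n)\,dr=a_n^2/2$, the result follows.
\end{proof}

Let $G$ be a primitive of $g$, and set
\[
\mathcal B(f)=\int_D\big(G(\bar\psi+f)-G(\bar\psi)-\bar\omega f\big)\,dx .
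\]

\begin{lemma}\label{taylor}
If $f_n$ and $\ep_n$ are as in Lemma \ref{layer} with $U=D$, then $\ep_n^{-2}\mathcal B(\ep_nf_n)\to\frac12\int f^2d\mu$.
\end{lemma}

\begin{proof}
For the contribution of $g_0$, use Taylor's formula and the convergence $f_n\to f$ in $L^2$. The contribution of $g_1$ is
\[
\int_T\ep_n^{-2}\int_D\beta(\bar\psi-t,\ep_nf_n)\,dx\,dg_1(t).
\]
Lemma \ref{layer} gives the limit of the integrand for each $t$. Applied along convergent sequences $t_n\in T$, it also shows that the integrand is uniformly bounded for large $n$. We conclude by dominated convergence.
\end{proof}

We say that a quadratic form $Q$ has \emph{index at most one} if it is not negative definite on any two-dimensional subspace. We write $Q(\cdot,\cdot)$ for the associated bilinear form.

\begin{lemma}\label{algebra}
Let $Q$ have index at most one.
\begin{itemize}
\item[(i)] If $Q(\varphi)<0$ and $Q(f,\varphi)=0$, then $Q(f)\ge0$, with equality only if $Q(f,\cdot)=0$.
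\item[(ii)] If $Q$ vanishes on a two-dimensional subspace, then this subspace contains some $f\ne0$ with $Q(f,\cdot)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), $Q\ge0$ on the $Q$-orthogonal complement of $\varphi$ by the definition of the index, and the Cauchy--Schwarz inequality on that complement gives the rest. If $Q\ge0$, then (ii) is again Cauchy--Schwarz. Otherwise, choose $\varphi$ with $Q(\varphi)<0$, choose $f\neq0$ in the subspace with $Q(f,\varphi)=0$, and apply (i).
\end{proof}

\section{Proof of Theorem \ref{thmA}}

For $\omega\in\mathcal R_{\bar\omega}$ put
\begin{equation}\label{d}
d(\omega)=\int_D\bar\psi(\bar\omega-\omega)\,dx=E(\bar\omega)-E(\omega)+E(\omega-\bar\omega).
\end{equation}
Thus \eqref{growth} says that $d(\omega)\ge(1+\gamma)E(\omega-\bar\omega)$.

\begin{proof}[Proof of Theorem \ref{thmA}]
{\bf Step 1: sufficiency.} Let $G^*$ be the Legendre transform of $G$. We have $\omega(\bar\psi+f)\le G(\bar\psi+f)+G^*(\omega)$, and
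\[
\int_D G^*(\omega)\,dx=\int_D G^*(\bar\omega)\,dx=\int_D\big(\bar\omega\bar\psi-G(\bar\psi)\big)\,dx .
\]
Therefore
\begin{equation}\label{fenchel}
\int_D(\omega-\bar\omega)f\,dx\le d(\omega)+\mathcal B(f).
\end{equation}
Next, let $k\in C^1(\R)$ and $K=\max_{[m,M]}|k'|$. The functions $K\bar\psi\pm k(\bar\psi)$ are nondecreasing functions of $\bar\psi$, as is $\bar\omega$. The Hardy--Littlewood inequality gives
\begin{equation}\label{HL}
\Big|\int_D(\omega-\bar\omega)k(\bar\psi)\,dx\Big|\le K\,d(\omega).
\end{equation}

Suppose that \eqref{growth} fails along a sequence $\omega_n\to\bar\omega$ in $L^1$. Put
\[
b=1+\gamma,\qquad \ep_n^2=2E(\omega_n-\bar\omega),\qquad \phi_n=\G(\omega_n-\bar\omega)/\ep_n .
\]
Then $\|\nabla\phi_n\|_{L^2}=1$ and $d(\omega_n)<b\ep_n^2/2$. Since $\omega_n$ is bounded, we also have $\ep_n\to0$ and $\ep_n\|\phi_n\|_\infty\to0$. We may assume that $\phi_n\rightharpoonup\phi$ in $H^1_0(D)$.

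Take $f=b\ep_n(\phi_n-k(\bar\psi))$ in \eqref{fenchel}. By \eqref{HL}, the left side is $b\ep_n^2+O(\ep_n^3)$. Lemma \ref{taylor} then gives
\[
b\le\frac b2+\frac{b^2}2\int\big(\phi-k(\bar\psi)\big)^2d\mu .
\]
Since $k$ is arbitrary, $1\le b\cV(\phi)\le b\Lambda$. This proves the first assertion. When $\Lambda<1$, we may take $\gamma>0$, and stability follows from Theorem \ref{burton}.

{\bf Step 2: necessity.} Assume \eqref{growth}. Fix $\phi\in C_c^\infty(D)$, and let $v=\bar\psi+\ep\phi$ and $A_t=\{\bar\psi>t\}$. By \cite{R}, there is a measure-preserving map $\pi:D\to(0,|D|)$ with $v=v^*\circ\pi$, where $v^*$ is the decreasing rearrangement of $v$. Set
\[
B_t=\{\pi<|A_t|\},\qquad \omega_\ep=g(m)+\int_m^M\one_{B_t}\,dg(t).
\]
The same formula with $A_t$ in place of $B_t$ gives $\bar\omega$, so $\omega_\ep\in\mathcal R_{\bar\omega}$.

Up to null sets, $\{v>\tau\}\subset B_t\subset\{v\ge\tau\}$ for some $\tau$ with $|\tau-t|\le\ep\|\phi\|_\infty$. Hence $|A_t\triangle B_t|\to0$ as $\ep\to0$ for each regular value $t$, and $\omega_\ep\to\bar\omega$ in $L^1$. Moreover,
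\[
\int_{B_t}v\,dx-\int_{A_t}v\,dx=\int_D\beta(\bar\psi-t,\ \ep\phi+t-\tau)\,dx .
\]
Apply Lemma \ref{layer} along subsequences on which $(\tau-t)/\ep$ converges, and then Fatou's lemma. We obtain
\[
\liminf_{\ep\to0^+}\ep^{-2}\int_D(\omega_\ep-\bar\omega)v\,dx\ge\frac12\int_m^M\min_{k\in\R}\int(\phi-k)^2d\mu_t\,dg(t)=\frac12\cV(\phi).
\]
The last equality holds because $C^1$ functions are dense in $L^2$ of any finite measure on $[m,M]$.

On the other hand, with $e^2=2E(\omega_\ep-\bar\omega)$, inequality \eqref{growth} gives
\[
\int_D(\omega_\ep-\bar\omega)v\,dx\le-\frac{1+\gamma}2e^2+\ep e\|\nabla\phi\|_{L^2}\le\frac{\ep^2\|\nabla\phi\|_{L^2}^2}{2(1+\gamma)} .
\]
By density, $(1+\gamma)\Lambda\le1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose $\Lambda\ge1$, and let $\phi$ attain the supremum. Taking $k$ constant in $\cV$ and using $\cL\ge0$, we find $\cL(\phi)=0$ and $\int\phi\,d\mu=0$. Hence $\phi_+$ and $\phi_-$ are both nonzero, and both minimize $\cL$ on $H_0^1(D)$. They solve $-\Delta\phi_\pm=\phi_\pm\mu\ge0$, so both are positive almost everywhere. This is impossible.
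\end{proof}

\section{Pressure--angle coordinates}\label{coord}

In this section we assume the hypotheses of Theorem \ref{thmB}. After a dilation we may take $\lambda=1$. Then $u=\bar\psi-c$ satisfies
\[
-\Delta u=g(u)\ \text{ in }D,\qquad u=-c\ \text{ on }\partial D,
\]
where from now on $g(u)=u_+^p$ and $G(u)=u_+^{p+1}/(p+1)$. We place the origin at the unique critical point of $u$, which is its maximum point.

Every level curve of $u$ is a Jordan curve. We call the connected set $\{-c<u<0\}$ the \emph{ring}; $u$ is harmonic there. Condition (H) holds, and $\mu$ is supported in $\{u\ge0\}$. In the sense of distributions,
\begin{equation}\label{lin}
u\mu=pg(u),\qquad -\Delta(\partial_iu)=(\partial_iu)\mu,\qquad -\Delta(x\cdot\nabla u)=(x\cdot\nabla u)\mu+2g(u).
\end{equation}

Away from the origin, write
\[
\nabla u=-q\nn,\quad q>0,\quad \nn=(\cos\theta,\sin\theta),\quad \ta=(-\sin\theta,\cos\theta),
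\]
and put
\[
h=x\cdot\nn,\qquad \sigma=\frac{q^2}2+G(u),\qquad \sigma_0=\sigma(0).
\]
Up to a constant, $-\sigma$ is the pressure. The curvature of the level curves of $u$ is $\kappa=\partial_\ta\theta$. The symmetry of $D^2u$ and the equation give
\begin{equation}\label{CR}
\partial_\ta\sigma=q^2\partial_\nn\theta,\qquad \partial_\nn\sigma=-q^2\partial_\ta\theta .
\end{equation}

Thus $\operatorname{div}(q^2\nabla\theta)=0=\operatorname{div}(q^{-2}\nabla\sigma)$ in $D\setminus\{0\}$. Since $q$ is H\"older continuous, $\theta$ and $\sigma$ are $C^1$ by Schauder theory. It follows that $q=\sqrt{2(\sigma-G(u))}$ is locally Lipschitz. Near the origin and near $\partial D$, $u$ is smooth. Hence $\nabla u$ is Lipschitz on $\bar D$.

\begin{lemma}\label{chart}
Let $\sigma_b(\theta)$ be the maximum of $\sigma$ over the points of $\partial D$ with normal angle $\theta$. Then $(\theta,\sigma)$ is a $C^1$ diffeomorphism from $D\setminus\{0\}$ onto
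\[
\Omega=\{(\theta,\sigma)\in S^1\times\R:\ \sigma_b(\theta)<\sigma<\sigma_0\},
\]
with Jacobian $q^2|\nabla\theta|^2$. In these coordinates $\kappa$ has the sign of $u_\sigma$, we have $x_\theta\cdot\ta=qu_\sigma$, and
\begin{equation}\label{hodo}
(qu_\sigma)_\sigma+\Big(\frac{u_\theta}{q^3}\Big)_\theta+\frac{u_\sigma}q=0\qquad\text{weakly in }\Omega .
\end{equation}
\end{lemma}

\begin{proof}
The angle $\theta$ winds once along $\partial D$, so $\sigma$ is not constant. On $\partial D$ we have $\partial_\nn\sigma=-q^2\kappa\le0$. The maximum principle and Hopf's lemma give $\sigma<\sigma_0$ on $\bar D\setminus\{0\}$.

Consider the continuous map $\Theta=(\sigma_0-\sigma)e^{i\theta}$ on $\bar D$. Locally in $D\setminus\{0\}$ we have $|\Delta\theta|\le C|\nabla\theta|$. By the similarity principle \cite{V}, near each point $z_0$ of this set,
\[
\partial_z\theta=(b+o(1))(z-z_0)^n\qquad\text{for some }b\ne0,\ n\ge0 .
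\]
By \eqref{CR}, $\Theta$ has local degree $n+1$ at $z_0$. In particular, it is an open map on $D\setminus\{0\}$.

The curve $\Gamma=\Theta(\partial D)$ is a null set, avoids $0$, and has nondecreasing argument with total increase $2\pi$. It therefore meets each ray from $0$ in a compact interval. Its winding number is $1$ about the points before that interval and $0$ about the points beyond it. Accordingly, a nonzero point off $\Gamma$ has one preimage or none, counted with multiplicity.

It follows that $n=0$ everywhere. It also follows that an interior point cannot have the same image as another point of $\bar D$, since otherwise openness would produce a point off $\Gamma$ with two preimages. This proves the first assertion.

Inverting \eqref{CR} gives $u_\sigma=\kappa/(q|\nabla\theta|^2)$ and
\[
x_\theta=-\frac{u_\theta}q\nn+qu_\sigma\ta,\qquad x_\sigma=-\frac{u_\sigma}q\nn-\frac{u_\theta}{q^3}\ta .
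\]
Hence $(x\cdot\ta)_\theta=qu_\sigma-h$, $(x\cdot\ta)_\sigma=-u_\theta/q^3$ and $h_\sigma=-u_\sigma/q$. Equation \eqref{hodo} is the equality of the mixed derivatives of $x\cdot\ta$.
\end{proof}

\begin{lemma}\label{slide}
In $\Omega$ we have
\begin{equation}\label{S}
S:=q\big((p+1)\sigma u_\sigma-u\big)\ge0 .
\end{equation}
The set $\{u>0\}$ is convex, and $\kappa>0$ in the ring.
\end{lemma}

\begin{proof}
Let $j=u/\sigma^{1/(p+1)}$. This function is continuous on $\bar D$, and $j<j(0)$ away from the origin. Consider the compact set of pairs $(x_1,x_2)\in\bar D^2$ such that
\[
\nabla u(x_1)\cdot\nabla u(x_2)=|\nabla u(x_1)||\nabla u(x_2)|,\qquad j(x_1)\ge j(x_2).
\]
Let $\rho\ge1$ be the maximum of $\sigma(x_2)/\sigma(x_1)$ on this set. We claim that $\rho=1$.

Suppose $\rho>1$, and let $(x_1,x_2)$ be a maximizing pair. Then $\sigma(x_1)<\sigma_0$, so $x_1\ne0$. Thus $j(x_2)<j(0)$, and $x_2\ne0$. If $x_1\in\partial D$, then
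\[
j(x_1)<-c\,\sigma(x_2)^{-1/(p+1)}\le j(x_2),
\]
which is excluded. So $x_1\in D$, and then $x_2\in D$ by the description of $\Omega$.

Now use the coordinates $(\theta,\sigma)$. The function $u_\rho(\theta,\sigma)=\rho^{1/(p+1)}u(\theta,\sigma/\rho)$ also solves \eqref{hodo}, by homogeneity. Since $\rho$ is maximal, $u_\rho\le u$ near the point $(\theta(x_2),\sigma(x_2))$, with equality at that point. The coefficient $q=\sqrt{2(\sigma-G(u))}$ is locally Lipschitz in $u$. Hence $u-u_\rho$ solves a linear elliptic equation in divergence form with bounded coefficients. By Harnack's inequality \cite[Theorem 8.20]{GT}, it vanishes near that point.

Repeating this argument along the line $\theta=\theta(x_2)$, we get $j(\theta,\sigma/\rho)=j(\theta,\sigma)$ for all $\sigma\in[\sigma(x_2),\sigma_0)$. As $\sigma\to\sigma_0$, the right side tends to $j(0)$ and the left side does not. This contradiction proves the claim.

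So $j$ increases with $\sigma$, which is \eqref{S}. On $\{u=0\}$ this gives $\kappa\ge0$, so the core is convex. In the ring, $\kappa/q=\frac12\operatorname{Re}(u_{zz}/u_z^2)$ is harmonic. It is nonnegative on both boundary curves and not identically zero, so it is positive.
\end{proof}

The tensor $\nabla u\otimes\nabla u+(G(u)-q^2/2)I$ is divergence free. Equivalently, there is a map $X:\bar D\to\R^2$ with
\begin{equation}\label{X}
DX=\sigma I-\nabla u\otimes\nabla u .
\end{equation}
This holds for every solution of the equation, whatever its critical points. Let $H_c=H^1_0(D)\oplus\R$, and write $f_\partial$ for the constant boundary value of $f\in H_c$. The next lemma is the main estimate.

\begin{lemma}\label{index}
The form $\cL$ has index at most one on $H^1_0(D)$. If $p\le1$, then $\cL(f)-\eta f_\partial^2$ has index at most one on $H_c$, where $\eta=c^{-1}\int_Dg(u)\,dx$.
\end{lemma}

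\begin{proof}
Functions that are constant near $\partial D$ are dense in $H_c$. So we may replace $D$ by $\{u>-c+\ep\}$ and $c$ by $c-\ep$, which only increases $\eta$. Thus we assume that $\partial D$ has positive curvature and that the chart $(\theta,\sigma)$ is regular up to $\partial D$. Put $R=1/\kappa$ on $\partial D$, and
\[
\alpha=\frac{1-p}2,\qquad \mathcal Z=S^1\times(0,\sigma_0),\qquad \mathcal C=\{(\theta,\sigma):0<\sigma<\sigma_b(\theta)\}.
\]
We extend $x$, $h$, $X$ and $u$ from $\Omega$ to $\mathcal C$ as functions independent of $\sigma$, and we set $q=\sqrt{2\sigma}$ on $\mathcal C$.

{\bf Step 1: the form in the new coordinates.} Let
\[
\mathcal X=\{f\in H^1(D):\ f=bqh\text{ on }\partial D\text{ for some }b\in\R\},
\]
and define on $\mathcal X$
\[
\tilde\cL(f)=\cL(f)+\frac{b^2}2\int_{\partial D}q^2|x|^2\kappa\,ds .
\]
Lipschitz functions that vanish near the origin are dense in $\mathcal X$. Let $f$ be such a function, and let $\xi=f/q$. Test the second equation in \eqref{lin} with the vector field $q\xi^2\nn$, and use $\partial_\nn q=-q\kappa$ on $\partial D$. This gives
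\begin{equation}\label{SZ}
\cL(f)=\int_Dq^2\big(|\nabla\xi|^2-|\nabla\theta|^2\xi^2\big)\,dx-\int_{\partial D}q^2\xi^2\kappa\,ds .
\end{equation}
Extend $\xi$ by $bh(\theta)$ on $\mathcal C$. On $\partial D$ we have $\sigma_b=q^2/2$ and $h^2+h_\theta^2=|x|^2$. Hence \eqref{CR} and Lemma \ref{chart} turn \eqref{SZ} into
\begin{equation}\label{form}
\tilde\cL(f)=\int_{\mathcal Z}\big(\xi_\theta^2-\xi^2+q^4\xi_\sigma^2\big)\,d\theta\,d\sigma .
\end{equation}

{\bf Step 2: a family of convex bodies.} On $\mathcal Z$ define
\[
Y=(2-\alpha)X-\alpha\sigma x,\qquad w=Y\cdot\nn-uq .
\]
In $\Omega$ we have
\[
\nn\cdot dx=-\frac{du}q,\qquad \nn\cdot dX=\Big(q-\frac\sigma q\Big)du,\qquad q\,dq=d\sigma-g(u)\,du,
\]
and $(1-\alpha)q^2+ug(u)=(p+1)\sigma$. In $\mathcal C$, $dx$ and $dX$ are parallel to $\ta$. In both regions these relations give
\[
w_\theta=Y\cdot\ta,\qquad w_\sigma=-\alpha h-\frac uq .
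\]
In particular, $w\in C^{1,1}_{\rm loc}(\mathcal Z)$. Differentiate once more, using $\ta\cdot dX=\sigma\,\ta\cdot dx$ in $\Omega$ and $X_\theta=\sigma_bR\,\ta$ in $\mathcal C$. We obtain
\begin{align*}
w+w_{\theta\theta}&=S, & w_{\sigma\sigma}&=-S/q^4&&\text{in }\Omega,\\
w+w_{\theta\theta}&=\big((2-\alpha)\sigma_b-\alpha\sigma\big)R+cq=:S>0, & w_{\sigma\sigma}&=-c/q^3&&\text{in }\mathcal C .
\end{align*}
By \eqref{S}, each $w(\cdot,\sigma)$ is the support function of a convex set with bounded radius of curvature. Its perimeter $\int w\,d\theta$ is nonnegative, concave in $\sigma$, and positive at $\sigma=0$. It is therefore positive on $[0,\sigma_0)$, and the set has nonempty interior.

For functions on $S^1$, write
\[
\langle y,z\rangle=\int_{S^1}(yz-y_\theta z_\theta)\,d\theta .
\]
Then $N(\sigma)=\langle w,w\rangle$ is twice the area of this set, so $N>0$ on $[0,\sigma_0)$. By Wirtinger's inequality, the form $-\langle\cdot,\cdot\rangle$ has index at most one. Lemma \ref{algebra} yields Minkowski's inequality in the form
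\begin{equation}\label{mink}
\langle\zeta,w\rangle=0\quad\Longrightarrow\quad\langle\zeta,\zeta\rangle\le0 .
\end{equation}

{\bf Step 3: $\tilde\cL$ has index at most one.} Define
\[
\chi(\sigma)=-N(\sigma)^{-1/2}\int_0^\sigma\langle\xi,w\rangle N^{-1/2}\,d\sigma' .
\]
Since $\xi$ vanishes near $\sigma_0$, a single linear condition on $f$ ensures that $\chi$ vanishes near $\sigma_0$. Impose this condition. The function $z=\chi w$ satisfies $\langle\xi+z_\sigma,w\rangle=0$, so \eqref{mink} gives
\begin{equation}\label{use}
-\langle\xi,\xi\rangle\ge2\langle\xi,z_\sigma\rangle+\langle z_\sigma,z_\sigma\rangle .
\end{equation}

For any locally Lipschitz function $y$ on $\mathcal Z$, approximation by smooth functions shows that
\[
\frac d{d\sigma}\langle y,w\rangle=\langle y,w_\sigma\rangle+\int_{S^1} y_\sigma S\,d\theta .
\]
We use this with $y=\xi$ and with $y=w_\sigma$ to integrate by parts. There are no boundary terms, because $\chi=O(\sigma)$ and $\langle w_\sigma,w\rangle=O(\sigma^{-1/2})$ as $\sigma\to0$. Thus
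\begin{align*}
\int_0^{\sigma_0}\langle\xi,z_\sigma\rangle\,d\sigma&=-\int_{\mathcal Z}\chi\xi_\sigma S,\\
\int_0^{\sigma_0}\langle z_\sigma,z_\sigma\rangle\,d\sigma&=\int_0^{\sigma_0}\chi'^2N\,d\sigma-\int_{\mathcal Z}\chi^2w_{\sigma\sigma}S .
\end{align*}
Since $\xi_\sigma=0$ in $\mathcal C$, \eqref{form} and \eqref{use} give
\[
\tilde\cL(f)\ge\int_0^{\sigma_0}\chi'^2N\,d\sigma+\int_\Omega\Big(q^2\xi_\sigma-\frac{\chi S}{q^2}\Big)^2+\int_{\mathcal C}\frac{c\chi^2S}{q^3}\ge0 .
\]
So $\tilde\cL\ge0$ on a subspace of codimension at most one in a dense subspace of $\mathcal X$. Hence it has index at most one on $\mathcal X$. Taking $b=0$ proves the first assertion.

{\bf Step 4: constant boundary values.} By \eqref{lin}, the function $\phi^*=u-\alpha x\cdot\nabla u$ solves $-\Delta\phi^*=\phi^*\mu$. On $\partial D$, put $l=x\cdot\ta$. Then $h_s=\kappa l$, $l_s=1-\kappa h$, and
\[
\phi^*=-c+\alpha qh,\qquad \partial_\nn\phi^*=-q+\alpha(ql)_s .
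\]
Since $\int_{\partial D}q\,ds=c\eta$, Green's formula gives, for $f\in H_c$,
\begin{align*}
\cL(\phi^*,f)&=-c\eta f_\partial,\\
\cL(\phi^*)&=c^2\eta-\alpha\int_{\partial D}q^2h\,ds+\frac{\alpha^2}2\int_{\partial D}q^2\big(h-\kappa|x|^2\big)\,ds .
\end{align*}
Now $f+f_\partial\phi^*/c$ belongs to $\mathcal X$, with $b=\alpha f_\partial/c$. Therefore
\[
\tilde\cL\Big(f+\frac{f_\partial}c\phi^*\Big)=\cL(f)-f_\partial^2\Big(\eta+\frac{\alpha(2-\alpha)}{2c^2}\int_{\partial D}q^2h\,ds\Big).
\]
If $p\le1$, then $0\le\alpha\le\frac12$. Since $h>0$, the second assertion follows from Step 3.
\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{secB}

\begin{proof}[Proof of Theorem \ref{thmB}]
The core is convex by Lemma \ref{slide}. Suppose that $\Lambda\ge1$. Then there is a nonzero $\phi\in H_0^1(D)$ with $\int_D|\nabla\phi|^2dx\le\cV(\phi)$.

{\bf Step 1.} We show that
\begin{equation}\label{kernel}
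-\Delta\phi=\phi\mu,\qquad \cV(\phi)=\int\phi^2d\mu .
\end{equation}

First let $p\le1$. Let $k$ be the $\mu$-mean of $\phi$, and put $f=\phi-k\in H_c$. Then $\cL(1)<0$, $\cL(f,1)=0$, and
\[
\cL(f)\le\int_D|\nabla\phi|^2dx-\cV(\phi)\le0 .
\]
By Lemmas \ref{index} and \ref{algebra}, both inequalities are equalities, and $\cL(f,\cdot)=0$ on $H_c$. If $k\neq0$, the second form in Lemma \ref{index} is negative definite on the span of $1$ and $f$, which is impossible. So $k=0$, and \eqref{kernel} holds.

Now let $p>1$, and put $\ell=\bar\psi-u/p$. By \eqref{lin}, $\cL(\bar\psi,f)=-\int\ell f\,d\mu$ for $f\in H_0^1(D)$. In the core we have $0<\ell<\bar\psi$, so
\[
a_1:=\int\ell\bar\psi\,d\mu>a_2:=\int\ell^2d\mu>0 .
\]
In particular, $\cL(\bar\psi)=-a_1<0$. Write $\phi=\phi_0+t\bar\psi$ with $\cL(\phi_0,\bar\psi)=0$. Using multiples of $\ell$ in the definition of $\cV$, we get
\[
0\ge\int_D|\nabla\phi|^2dx-\cV(\phi)\ge\cL(\phi)+\frac1{a_2}\Big(\int\ell\phi\,d\mu\Big)^2=\cL(\phi_0)+t^2a_1\Big(\frac{a_1}{a_2}-1\Big).
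\]
By Lemmas \ref{index} and \ref{algebra}, $t=0$ and \eqref{kernel} holds.

{\bf Step 2.} The second identity in \eqref{kernel} implies $\int\bar\psi\phi\,d\mu=0$. By the first identity,
\[
\int_Dg(u)\phi\,dx=\int_D\nabla\bar\psi\cdot\nabla\phi\,dx=\int\bar\psi\phi\,d\mu=0 .
\]
The function $\phi$ is harmonic in the ring. It is continuous on $\bar D$, because $\phi\mu\in W^{-1,r}$ for $r>2$. Green's formula and \eqref{lin} give
\begin{equation}\label{poho}
\int_{\partial D}q\,(bx+e)\cdot\nn\ \partial_\nn\phi\,ds=0\qquad\text{for all }b\in\R,\ e\in\R^2 .
\end{equation}

We claim that $\partial_\nn\phi$ does not take alternating strict signs at four consecutive points of $\partial D$. Otherwise, by the Jordan curve theorem, $\phi$ has three distinct nodal domains $\Omega_1,\Omega_2,\Omega_3$ that meet the ring. The form $\cL$ vanishes on the span of $\phi\one_{\Omega_1}$ and $\phi\one_{\Omega_2}$. By Lemma \ref{algebra}(ii), some nonzero element of this span is harmonic in the ring. It vanishes on $\Omega_3$, but not on the whole ring. This contradicts the connectedness of the ring.

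Hence $\partial D$ splits into two arcs, one possibly trivial, with $\partial_\nn\phi\ge0$ on one and $\partial_\nn\phi\le0$ on the other. Take supporting lines of $D$ at their endpoints. If these lines have a common point $x_*$, choose $bx+e=\pm(x-x_*)$. Otherwise, choose $b=0$ and $e$ parallel to them. By convexity, the sign can be chosen so that the integrand in \eqref{poho} is nonnegative. It must then vanish, so $\partial_\nn\phi=0$ on an open arc. By uniqueness for the Cauchy problem, $\phi=0$ in the ring.

If $p\ge1$, then $\mu$ has a bounded density, and $\phi\equiv0$ by unique continuation. If $p<1$, Picone's inequality with the positive function $u$ in the core gives
\[
\int_{\{u>0\}}u^{p-1}\phi^2dx\le\int_D|\nabla\phi|^2dx=\int\phi^2d\mu=p\int_{\{u>0\}}u^{p-1}\phi^2dx .
\]
So again $\phi\equiv0$. This contradiction shows that $\Lambda<1$, and Theorem \ref{thmA} gives stability.
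\end{proof}

\begin{remark}\label{poly}
The proof that $\Lambda<1$ also works when $D$ is a convex polygon, provided $u$ has one critical point in $D$ and the sets $\{u>-c+\ep\}$ are convex. Indeed, Lemma \ref{index} is proved on these smooth sets. Step 2 above uses only $H^2$ regularity near $\partial D$, which holds in convex domains \cite{Gr}, and smoothness up to the open sides.
\end{remark}

\section{Proof of Theorem \ref{thmC}}\label{secC}

In this section, a \emph{domain} is either a smooth bounded convex domain or a convex polygon. Domains converge in the Hausdorff distance. Let
\[
\cA_a=\Big\{0\le\omega\le1:\ \int\omega\,dx=a\Big\},\qquad V(a,D)=\max_{\cA_a}E_D .
\]
Every maximizer has the form $\one_{\{\psi>c\}}$, where $\psi=\G\omega$ and $c>0$; see \cite{T} and \cite[Section 2]{CWW}. By a \emph{convex patch} we mean a function $\one_A$ such that $A=\{\G\one_A>c\}$ is nonempty and convex for some $c>0$.

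We use the following known facts.
\begin{itemize}
\item[(F1)] The torsion function of a bounded convex planar domain has exactly one critical point, and it is nondegenerate \cite{ML,CF}.
\item[(F2)] The capacitary potential of a convex ring has nonvanishing gradient and convex level curves \cite{Le}.
\item[(F3)] If $D_n\to D$ and $\omega_n\to\omega$ weakly-$*$ in $L^\infty$, then $\G_{D_n}\omega_n\to\G_D\omega$ uniformly and in $C^1_{\rm loc}(D)$.
\item[(F4)] (Hadamard's formula \cite{HP}.) Let $D_t=(\mathrm{id}+tY)D$, where $Y$ is Lipschitz and vanishes near a compact set $C\subset D$. For $0\le\omega\le\one_C$, the derivative $\partial_tE_{D_t}(\omega)$ is continuous in $(t,\omega)$, with the weak-$*$ topology in $\omega$. At $t=0$ it equals $\frac12\int_{\partial D}|\nabla\G\omega|^2\,Y\cdot\nn\,ds$.
\end{itemize}

By (F1), (F2) and Hopf's lemma on $\partial A$, a convex patch has a single stagnation point in $D$. Therefore $\Lambda<1$, by Theorem \ref{thmB} and Remark \ref{poly}. By Lemma \ref{slide}, its streamlines in the ring have positive curvature.

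Convex patches also have the following compactness property. If $D_n\to D$ and $a_n\to a\in(0,|D|)$, then convex patches of area $a_n$ in $D_n$ converge along a subsequence to a convex patch in $D$, and the levels $c$ converge. Indeed, by Blaschke's selection theorem and (F3), the limit is $\one_A$ with $A$ convex, $\psi\ge c$ on $\bar A$, and $\psi\le c$ outside $A$. Since $a<|D|$, we have $c>0$. The strong maximum principle then gives $A=\{\psi>c\}$.

\begin{lemma}\label{local}
Fix $D$. Let $\bar\omega_n$ be convex patches of area $a_n$. Assume that they converge in $L^1$ to a convex patch, or that $D$ is smooth and they converge to $\one_D$. If $\omega_n\in\cA_{a_n}\setminus\{\bar\omega_n\}$ and $\|\omega_n-\bar\omega_n\|_{L^1}\to0$, then $E(\omega_n)<E(\bar\omega_n)$ for large $n$.
\end{lemma}

\begin{proof}
Suppose that $E(\omega_n)\ge E(\bar\omega_n)$ along a subsequence. Write $\bar\omega_n=\one_{\{u_n>0\}}$ with $u_n=\G\bar\omega_n-c_n$. Define $\ep_n$, $\phi_n$ and $\phi$ as in Section 3, with $\bar\omega_n$ in place of $\bar\omega$.

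Let $k\in\R$ and $f=\ep_n(\phi_n-k)$. Since $\omega_n(u_n+f)\le(u_n+f)_+$ and the two masses agree, \eqref{d} gives
\[
\ep_n^2=\int_D(\omega_n-\bar\omega_n)f\,dx\le\frac{\ep_n^2}2+\int_D\beta(u_n,f)\,dx .
\]
In the first case, Lemma \ref{layer} yields $1\le\int(\phi-k)^2d\mu$ for every $k$. Since $\mu$ lies on a single level curve, this contradicts $\Lambda<1$.

In the second case, $u_n$ tends to the torsion function of $D$ in $C^1(\bar D)$. Take $k=0$. Extend $\phi_n$ by zero, and extend $u_n$ by a $C^1$ extension operator, to a slightly larger domain. Since $\phi=0$ on $\partial D$, Lemma \ref{layer} now yields $1\le\frac12$.
\end{proof}

\begin{lemma}\label{branch}
For every domain $D$ and every $a\in(0,|D|)$, there is exactly one convex patch of area $a$. Its energy $V_*(a,D)$ is continuous in $(a,D)$, and $\partial_aV_*=c$. Along any family of domains $D_t$ as in {\rm(F4)}, the derivative of $V_*$ is given by Hadamard's formula.
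\end{lemma}

\begin{proof}
{\bf Step 1: persistence.} Let $\one_{A_0}$ be a convex patch in $D_0$, of area $a_0$ and level $c_0$. Fix a compact neighborhood $C\subset D_0$ of $\bar A_0$, and let
\[
\mathcal U=\Big\{0\le\omega\le\one_C:\ \int_{A_0}\omega\,dx\ge a_0-\delta\Big\}.
\]
By Lemma \ref{local}, if $\delta$ is small, then $\one_{A_0}$ is the only maximizer of $E_{D_0}$ on $\mathcal U\cap\cA_{a_0}$.

As $(a,D)\to(a_0,D_0)$, the maximizers $\omega$ of $E_D$ on $\mathcal U\cap\cA_a$ converge to $\one_{A_0}$, by (F3). The constraint involving $\delta$ is then inactive. The first variation and the bathtub principle give $\omega=\one_{\{\psi>c\}}$ with $c\to c_0$.

The convergence of $\psi$ is $C^2$ near the stagnation point and on compact subsets of the ring. Hence $\{\psi>c_0/2\}$ is smooth and convex, and it contains exactly one critical point. By Lemma \ref{slide}, $\omega$ is a convex patch.

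{\bf Step 2: counting.} Let $D$ be smooth. By Lemma \ref{local}, two distinct sequences of convex patches with equal areas cannot converge to the same convex patch, or both to $\one_D$: each would have strictly larger energy than the other. Together with compactness and Step 1, this shows that the number of convex patches of area $a$ is finite and locally constant in $a$. It also shows that this number is at most one for $a$ near $|D|$.

For such $a$, the stream function of a global maximizer is close to the torsion function of $D$, in $C^1(\bar D)$ and in $C^2_{\rm loc}(D)$. By (F1) it has a single critical point, so the maximizer is a convex patch. Thus the number is one for every $a$.

For a polygon, approximate by smooth domains. Compactness gives existence, and Step 1 gives uniqueness.

{\bf Step 3: derivatives.} We now know that $V_*(a,D)=\max_{\mathcal U\cap\cA_a}E_D$ near $(a_0,D_0)$, and that the maximizer is unique and depends continuously on $(a,D)$. The derivative along $D_t$ follows from (F4), by testing the problem in each domain with the maximizer in the other.

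If $\omega=\one_{\{\psi>c\}}$ has area $a$, let $\omega'$ maximize $\int\psi\omega'$ on $\cA_{a'}$. By the convexity of $E$,
\begin{equation}\label{mass}
E(\omega')\ge E(\omega)+\int_a^{a'}\psi^*(t)\,dt=E(\omega)+c(a'-a)+o(a'-a),
\end{equation}
where $\psi^*$ is the continuous decreasing rearrangement of $\psi$. Applying this at both areas gives $\partial_aV_*=c$.
\end{proof}

The next lemma compares an arbitrary patch with a convex one.

\begin{lemma}\label{compare}
Let $P$ and $P'$ be convex polygons with the same side normals. Let $u$ and $v$ solve $-\Delta u=\one_{\{u>0\}}$ in $P$ and $-\Delta v=\one_{\{v>0\}}$ in $P'$, with the same boundary value $-c<0$. Assume that $\{v>0\}$ is nonempty and convex, and that $\int|\nabla u|^2ds=\int|\nabla v|^2ds$ on corresponding sides. Then each side of $P$ is at least as long as the corresponding side of $P'$.
\end{lemma}

\begin{proof}
{\bf Step 1: two surfaces.} Define $X_u$ and $X_v$ by \eqref{X}. Along a level curve, $dX=\sigma\ta\,ds$. So, after translations, $X_u(\partial P)=X_v(\partial P')$ is the boundary of a convex polygon $K$ with $0$ in its interior.

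For $-c<t<\max v$, the curve $X_v(\{v=t\})$ bounds a convex set $K_t$. As $t$ increases, its normal velocity is $q_v/2-t_+/q_v$, where $q_v=|\nabla v|$. In particular, $K_t$ increases on $[-c,0]$. Let $\mathcal K\subset\R^3$ be the compact body with sections $K_t$. Its boundary consists of the base $K\times\{-c\}$ and the embedded surface $(X_v,v)(P')$. This surface is locally $C^{1,1}$, and smooth where $t\ne0$.

The rescaled solution $\rho v(\cdot/\sqrt\rho)$ gives the body
\[
\mathcal K_\rho=\{(\rho^{3/2}X,\rho t):(X,t)\in\mathcal K\}.
\]
For $\rho>1$, its interior contains $K\times\{-c\}$. For large $\rho$, it contains $\Sigma=(X_u,u)(\bar P)$.

{\bf Step 2: $\Sigma\subset\mathcal K$.} If not, decrease $\rho$ until the first contact, at some $\rho>1$. The set of $x\in\bar P$ with $(X_u,u)(x)\in\partial\mathcal K_\rho$ is closed, nonempty, and disjoint from $\partial P$. We show that it is open, which is a contradiction. In this step, $v$ denotes the rescaled solution.

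Near a contact point, write $\mathcal K_\rho=\{F\le0\}$, where $F=0$ is the equation of a graph. We take the graph in the direction of the horizontal normal $\nn$, except at the top point, where we take it in the vertical direction. Let $\varphi=F(X_u,u)\le0$.

For $\xi\in\R^2$, let $\mathsf M(t,\xi)$ be the $3\times2$ matrix obtained by placing $(t_++|\xi|^2/2)I-\xi\otimes\xi$ above the row $\xi^T$. Both $(X_u,u)$ and $(X_v,v)$ satisfy
\[
D(X,u)=\mathsf M(u,\nabla u),\qquad \Delta(X,u)=\one_{\{u>0\}}(2\nabla u,-1).
\]
Hence $\nabla\varphi=\mathsf N$ and, where $u\neq0$, $\Delta\varphi=\mathsf H$. Here
\begin{align*}
\mathsf N&=\big(t_++\tfrac12|\xi|^2\big)F_X+(F_t-\xi\cdot F_X)\xi,\\
\mathsf H&=\one_{\{t>0\}}(2\xi\cdot F_X-F_t)+\operatorname{tr}(\mathsf M^TD^2F\,\mathsf M)
\end{align*}
are evaluated at $(X,t,\xi)=(X_u,u,\nabla u)$. Both $\mathsf N$ and $\mathsf H$ vanish at $(X_v,v,\nabla v)$. Almost everywhere on $\{u=0\}$ we have $\nabla\varphi=0$ and $\Delta\varphi=0$.

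At the contact point, $\mathsf N=0$. At the top point, this forces $\xi=0=\nabla v$. Elsewhere $F_X=\nn$ and $F_t=t_+/q_v-q_v/2$, so $\xi=-b\nn$ with $b=q_v$ or $b=-2t_+/q_v$. There are three cases.

\emph{Case 1: $\xi=\nabla v$.} Here $D_\xi\mathsf N=(F_t-\xi\cdot F_X)I$ is a positive multiple of the identity. So, nearby, $|\mathsf N|+|F|$ controls the difference between $\nabla u$ and the value of $\nabla v$ at the corresponding point of the graph. It follows that $|\mathsf H|\le C(|\mathsf N|+|F|)$. For a horizontal graph the two points have the same height $t$, so the discontinuity of $\mathsf H$ at $t=0$ plays no role.

\emph{Case 2: $t>0$ and $b<0$.} For either root $b$, the first term of $\mathsf H$ equals $-(3b/2+t/b)$. Also, for either root, the columns of $\mathsf M$ span the tangent plane, and they are orthogonal and of equal length in the metric $|dX|^2+2t\,dt^2$. The trace terms for the two roots therefore have the same sign. Since $\mathsf H=0$ for $b=q_v>0$, this sign is positive. Hence $\mathsf H>0$ near the contact point.

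\emph{Case 3: $t\le0$ and $\xi=0$.} Here $F_t<0$. At nearby points with $t>0$ we have $\mathsf H>0$. At nearby points with $t<0$ we have $|\mathsf H|\le C|\xi|^2\le C|\mathsf N|$.

In all cases, $\Delta\varphi\ge-C(|\nabla\varphi|+|\varphi|)$ almost everywhere near the contact point. Since $\varphi\in W^{2,r}_{\rm loc}$ for all $r<\infty$, the strong maximum principle \cite[Theorem 9.6]{GT} gives $\varphi\equiv0$ there. So the contact set is open.

{\bf Step 3: the boundary.} Take points $x$ and $y$ on corresponding open sides of $P$ and $P'$, with $X_u(x)=X_v(y)$. Define $\varphi$ near $x$ as above, with $\rho=1$. By Step 2, $\varphi\le0=\varphi(x)$. Hence
\[
0\le\partial_\nn\varphi(x)=\tfrac12q_u(x)\big(q_v(y)-q_u(x)\big),
\]
so $q_u(x)\le q_v(y)$. The length of a side is $\int2q^{-2}|dX|$, taken over the corresponding side of $K$. The conclusion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
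Fix a finite set of unit vectors containing no antipodal pair. Let $\mathcal P$ be the family of convex polygons of area one, with centroid at the origin, whose side normals lie in this set. This family is compact. Indeed, if it were unbounded, suitable rescalings would converge to a segment, and this requires antipodal normals. In Steps 1 and 2 we prove that $V=V_*$ on $(0,1)\times\mathcal P$.

{\bf Step 1: extreme areas.} We claim that $V/V_*\to1$, uniformly on $\mathcal P$, as $a\to1$ and as $a\to0$. The first limit follows from (F3).

For the second, let $\one_A$ be the convex patch and let $u=\psi-c$. The Pohozaev identity and Saint-Venant's inequality give
\[
\frac14\int_{\partial P}q^2h\,ds=\int_Au\,dx\le\frac{a^2}{8\pi}.
\]
We also have $\int_{\partial P}q\,ds=a$ and $C^{-1}\le h\le C$. Hence $\int_{\partial P}q^2ds\le Ca^2$ and $\int_Au\,dx\ge a^2/C$. Since $u$ is at most $\frac18$ of the squared width of $A$, this width is at least $\sqrt a/C$. By convexity, $\operatorname{diam}A\le C\sqrt a$.

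Let $\delta=\operatorname{dist}(A,\partial P)+\operatorname{diam}A$. Choose a complex coordinate $z$ that vanishes at a boundary point nearest to $A$, with $P\subset\{\operatorname{Re}z>0\}$. The harmonic function $f=\operatorname{Re}\frac\delta{\delta+z}$ satisfies $f\ge\frac14$ on $A$ and $\int_{\partial P}f^2ds\le C\delta$. Thus
\[
\frac a4\le\int_Af\,dx=\int_{\partial P}fq\,ds\le C\sqrt\delta\,a .
\]
So for small $a$, the set $A$ stays at a fixed positive distance from $\partial P$. The logarithmic singularity of the Green function now gives
\[
\frac{a^2}{8\pi}\log\frac1a-Ca^2\le V_*\le V\le\frac{a^2}{8\pi}\log\frac1a+Ca^2,
\]
where the last bound is the bathtub principle for the logarithmic kernel. The claim follows.

{\bf Step 2: an extremal polygon.} By scaling, for $r\ge1$,
\[
W_r(a,P):=r^{-1}V_*(ra,rP)=r^3V_*(a/r,P).
\]
Since $a\,\partial_aV_*=ac\le2V_*$, we have $\partial_r\log W_r\ge1/r$. So there is a unique $r(a,P)\ge1$ with $V=W_r$. This function is continuous, and $r(a,P)\le V/V_*$.

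Suppose that it is not identically $1$. By Step 1, it attains a maximum $r>1$ at some $(a,P)$. Then $V\le W_r$, with equality at $(a,P)$. By scaling and translation, the inequality holds for all polygons with the given normals.

Let $u=\psi-c$ correspond to a global maximizer of area $a$ in $P$. Let $v=\psi'-c'$ correspond to the convex patch of area $ra$ in $rP$. Vary $a$ in both directions. By \eqref{mass} and Lemma \ref{branch}, we get $c=c'$. Next, move one side of $P$ parallel to itself in both directions. Since $V(a,P_t)\ge E_{P_t}(\one_{\{u>0\}})$, (F4) and Lemma \ref{branch} give
\[
\int|\nabla u|^2ds=\int|\nabla v|^2ds
\]
on corresponding sides of $P$ and $rP$. Lemma \ref{compare} then gives $r\le1$, a contradiction.

{\bf Step 3: smooth domains.} Any smooth convex domain is a limit of polygons without parallel sides. By continuity, $V=V_*$ for all such domains. Thus the convex patch is a global maximizer.

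Let $v$ correspond to the convex patch, and let $u$ correspond to any maximizer of the same area. We argue as in Step 2 with $r=1$. This time we deform $\partial D$ on an arc of positive curvature, which preserves convexity. We find that $u$ and $v$ have the same boundary value, and the same normal derivative on that arc.

By uniqueness for the Cauchy problem and analytic continuation, $u=v$ in the connected ring $\{v<0\}$. Hence $\{u>0\}\subset\{v\ge0\}$. The two patches have the same area, so they coincide.

Finally, a solution $\one_{\{\bar\psi>c\}}$ of area $a<|D|$ has $c>0$. If it has a single stagnation point, it is a convex patch by Lemma \ref{slide}. By Lemma \ref{branch}, it is the maximizer.
\end{proof}

\end{document}
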